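\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\epsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mE}{\mathbb E}
\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\allowdisplaybreaks

\begin{document}
\title[Large deviations for arbitrary maximal monotone operators]{Large Deviations for Multivalued Stochastic Differential Equations with an Arbitrary Maximal Monotone Operator}
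\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish well-posedness and the Freidlin--Wentzell large deviation principle for stochastic differential equations governed by an arbitrary maximal monotone operator on a separable Hilbert space. No interior point, coercivity or compactness is required. We also characterize, by their metric entropy, the compact sets of initial values on which the principle holds for the whole flow.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a real separable Hilbert space. This paper concerns the multivalued stochastic differential equation
\begin{equation}\label{eq0}
\dif X(t)\in b(X(t))\dif t+\sigma(X(t))\dif W(t)-A(X(t))\dif t,\qquad X(0)=x\in D:=\overline{D(A)}.
\end{equation}
Here $A$ is a maximal monotone operator on $H$, and $W=(W^k)_{k\ge1}$ consists of independent Brownian motions on a filtered probability space satisfying the usual conditions. The maps $b:H\to H$ and $\sigma:H\to L_2(l^2;H)$ are continuous, where $L_2$ denotes the Hilbert--Schmidt operators.

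Without noise, maximal monotonicity is all that is needed from $A$ \cite{Br}. With noise, more has been assumed. C\'epa \cite{Ce} solved \eqref{eq0} in $\mR^m$ when $\mathrm{Int}\,D(A)\neq\emptyset$. Garrido, P\'erez-Aros and Staudigl \cite{GPS} recently removed this condition in $\mR^m$ by passing to the affine hull of $D(A)$, where interior points always exist. This fails in infinite dimensions, already for the positive cone of $L^2(0,1)$. There the known theorems rely on an interior condition \cite{Zh}, on an inequality relating $A$ to a dense subspace \cite{Ra}, on dissipativity in a compactly embedded space \cite{GT}, or on a subdifferential structure with linear noise \cite{BR}. The lack of a general existence theory is pointed out in \cite{BR}.

Our interest is in the small noise equation
\begin{equation}\label{eq1}
\dif X^\eps\in b(X^\eps)\dif t+\sqrt\eps\,\sigma(X^\eps)\dif W-A(X^\eps)\dif t,\qquad X^\eps(0)=x\in D,\quad\eps\in(0,1].
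\end{equation}
Ren, Xu and Zhang \cite{RXZ} proved the large deviation principle (LDP) for the flow $X^\eps(t,x)$ when $H=\mR^m$, $\mathrm{Int}\,D(A)\ne\emptyset$, $\sigma$ is Lipschitz, and $b$ is one-sided Lipschitz with polynomial growth. Ren, Wu and Zhang \cite{RWZ} allowed logarithmic moduli and $\eps$-dependent data, still in $\mR^m$ and with an interior point. In infinite dimensions the LDP is known for single-valued coercive drifts in a Gelfand triple \cite{RZ,Liu,HLL} and for particular obstacle problems, see for instance \cite{MSZ}.

We prove that \eqref{eq1} is well posed and satisfies the LDP, uniformly over bounded sets of initial values, for \emph{every} maximal monotone $A$ (Theorem \ref{Main}). To our knowledge the well-posedness is new even for additive noise. For the flow, the literal extension of \cite{RXZ} to infinite dimensions is false, and we find the exact threshold. With Lipschitz $\sigma$, the LDP on a compact set of initial values holds for all such equations if and only if the metric entropy of the set at scale $\delta$ is $O(\log^2(1/\delta))$ (Theorem \ref{Flow}). Together with Theorem \ref{Vary}, which treats $\eps$-dependent data, this contains the large deviation theorems of \cite{RXZ} and \cite{RWZ}.

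The difficulty is that the term $K$ produced by $A$ need not have finite variation. Our starting point is that $\la z-z',K\ra$ always does, for $z,z'\in D(A)$. These differences span a dense subspace of the space in which the solution moves, and Hilbert--Schmidt noise is almost carried by finitely many of them. So they can replace C\'epa's interior ball. We combine this with a stochastic form of B\'enilan's integral solutions \cite{Be}, the smoothing of inputs used by R\u a\c scanu \cite{Ra}, and the weak convergence method \cite{DE,BD}.

Section 2 defines solutions and gives two probabilistic tools. Section 3 contains the theorems and their proofs. The time $T>0$ is fixed, and $C$ denotes constants that may change from line to line.

\section{Preliminaries}

We write $|\cdot|$ for the norms of $H$ and $l^2$, and $\|\cdot\|$ for the Hilbert--Schmidt norm. For a path $u$, let $\|u\|_t=\sup_{s\le t}|u(s)|$, and let $\Var_t(u)$ be its total variation on $[0,t]$.

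An operator $A:H\to2^H$, with domain $D(A)$ and graph $\Gr(A)$, is \emph{monotone} if $\la y-z,y^*-z^*\ra\ge0$ for all $(y,y^*),(z,z^*)\in\Gr(A)$. It is \emph{maximal monotone} if it has no proper monotone extension. We use the following facts from \cite[Chapters II and III]{Br}.
\begin{enumerate}[(F1)]
\item A monotone $A$ is maximal if and only if $1+A$ is onto. In that case $A_\lambda=\lambda^{-1}(1-(1+\lambda A)^{-1})$, $\lambda>0$, is Lipschitz and maximal monotone. For $(z,z^*)\in\Gr(A)$ we have $A_\lambda(z+\lambda z^*)=z^*$ and $|A_\lambda z|\le|z^*|$.
\item Let $A$ be maximal monotone, $y\in D(A)$ and $F\in W^{1,1}(0,T;H)$. There is a unique Lipschitz $Y$ with $Y(0)=y$ and $\dot Y+A(Y)\ni F$ a.e. It is the uniform limit, as $\lambda\to0$, of the solutions with $A_\lambda$ in place of $A$.
\item Let $A_n,A$ be maximal monotone, with domains of the same closure $D$, and let $(1+\lambda A_n)^{-1}\to(1+\lambda A)^{-1}$ pointwise for all $\lambda>0$. For $y\in D$ and $F\in L^1(0,T;H)$, the integral solutions of $\dot Y+A_n(Y)\ni F$, $Y(0)=y$, converge uniformly to the one for $A$.
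\end{enumerate}

\begin{example}
The subdifferential of any proper, convex, lower semicontinuous function on $H$ is maximal monotone. This covers reflection in an arbitrary closed convex set, obstacle problems, and the total variation flow in any dimension, on bounded or unbounded domains. Skew-adjoint operators are maximal monotone too. For them $t\mapsto e^{-tA}x$ has infinite variation unless $x\in D(A)$.
\end{example}

Let $H_0$ be the closed linear span of $D(A)-D(A)$, and let $\Pi$ be the orthogonal projection onto $H_0$. An \emph{input} is a triple $(x,f,g)$ with $x\in D$, where $f$ and $g$ are progressively measurable with values in $H$ and $L_2(l^2;H)$, and $\int_0^T(|f|+\|g\|^2)\dif s<\infty$ a.s.

\begin{definition}\label{Def}
A continuous adapted $D$-valued process $X$ with $X(0)=x$ is a \emph{solution for $A$ with input $(x,f,g)$} if, for every $(z,z^*)\in\Gr(A)$, the process
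\[
|X(t)-z|^2-2\int_0^t\la X-z,f-z^*\ra\dif s-2\int_0^t\la X-z,g\,\dif W\ra-\int_0^t\|\Pi g\|^2\dif s
\]
is a.s. nonincreasing. It \emph{solves \eqref{eq1}} if this holds with $f=b(X)$ and $g=\sqrt\eps\,\sigma(X)$.
\end{definition}

For $g=0$ this is B\'enilan's integral solution. By It\^o's formula, the solutions of \cite{Ce,RXZ,GPS} satisfy Definition \ref{Def}. The uniqueness proved below therefore shows that they agree with ours.

The next lemma is a Bihari-type variant of the stochastic Gronwall lemma, cf.\ \cite{Sc2}.

\begin{lemma}\label{Bi}
Let $\rho:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Consider a family of inequalities
\[
\zeta(t)\le\xi(t)+\int_0^t\phi\,\rho(\zeta)\dif s+m(t),\qquad 0\le t\le\tau.
\]
Here $\tau\le T$ is a stopping time, $\zeta,\xi\ge0$ are continuous and adapted, $\xi$ is nondecreasing, $\phi\ge0$ is progressively measurable, and $m$ is a continuous local martingale with $m(0)=0$. Suppose that $\int_0^\tau\phi\,\dif s$ is bounded in probability over the family.
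\begin{enumerate}[(i)]
\item If $\rho>0$, $\int^\infty\dif r/\rho(r)=\infty$ and $\xi(\tau)$ is bounded in probability, then so is $\|\zeta\|_\tau$.
\item If $\int_{0+}\dif r/\rho(r)=\infty$, then for each $\beta>0$ there is $\alpha>0$ such that $P(\|\zeta\|_\tau\ge\beta)\le\beta+P(\xi(\tau)>\alpha)$ throughout the family.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha,\nu>0$ and put $G(r)=\int_0^r(\alpha+\rho(u))^{-1}\dif u$. Then $G$ is concave and $C^1$, and $G(\alpha)\le1$. Let $\tau'$ be the minimum of $\tau$ and the first time at which $\xi>\alpha$ or $\int_0^\cdot\phi\,\dif s>\nu$. Set
\[
\bar\zeta(t)=\alpha+\int_0^{t\wedge\tau'}\phi\,\rho(\zeta)\dif s+m(t\wedge\tau').
\]
Then $\bar\zeta\ge0$, and $\bar\zeta\ge\zeta$ on $[0,\tau']$ unless $\xi(0)>\alpha$. Concavity, applied along partitions, gives
\[
0\le G(\bar\zeta(t))\le G(\alpha)+\int_0^tG'(\bar\zeta)\dif\bar\zeta\le1+\nu+\int_0^{t\wedge\tau'}G'(\bar\zeta)\dif m.
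\]
By the maximal inequality for nonnegative local martingales,
\[
P(\|\zeta\|_\tau\ge\beta)\le\frac{1+\nu}{G(\beta)}+P(\xi(\tau)>\alpha)+P\Big(\int_0^\tau\phi\,\dif s>\nu\Big).
\]
In case (i), $G(\beta)\to\infty$ as $\beta\to\infty$. In case (ii), $G(\beta)\to\infty$ as $\alpha\to0$.
\end{proof}

We turn to the criterion for large deviations. Let $\ell^2_T$ be the space of paths $h=\int_0^\cdot\dot h\,\dif s$ with $\|h\|_{\ell^2_T}^2=\int_0^T|\dot h|^2\dif s<\infty$. Its closed ball $\cD_N$ of radius $N$ is compact and metrizable in the weak topology, which we always use. Let $\cA_N$ be the set of $\cD_N$-valued $h$ with progressively measurable $\dot h$.

Let $(\mS,d)$ be a Polish space. For $i$ in some index set, consider Borel maps $\cZ_i^\eps:C([0,T];\mR^{\mathbb N})\to\mS$ and maps $\cZ^0_i:\ell^2_T\to\mS$ with the following properties.
\begin{enumerate}[{\bf (LD)$_1$}]
\item For all $N,\beta>0$,
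\[
\lim_{\eps\to0}\sup_i\sup_{h\in\cA_N}P\big(d(\cZ_i^\eps(W+h/\sqrt\eps),\cZ_i^0(h))>\beta\big)=0.
\]
\item Each $\cZ^0_i$ is continuous on each $\cD_N$.
\end{enumerate}
Put $I_i(u)=\inf\{\frac12\|h\|^2_{\ell^2_T}:\cZ^0_i(h)=u\}$. The following form of the Budhiraja--Dupuis criterion is essentially in \cite{MSZ,Sa}.

\begin{theorem}\label{Crit}
Under {\bf (LD)$_1$} and {\bf (LD)$_2$}, each $I_i$ has compact level sets, and $\cZ^\eps_i(W)$ satisfies the LDP with speed $1/\eps$ and rate function $I_i$. Moreover, for each $R>0$,
\begin{equation}\label{Lap}
\eps\log\mE\exp\big(-\Phi(\cZ_i^\eps(W))/\eps\big)+\inf_{\mS}(\Phi+I_i)\longrightarrow0\qquad(\eps\to0),
\end{equation}
uniformly in $i$ and in the $R$-Lipschitz functions $\Phi:\mS\to[-R,R]$.
\end{theorem}

\begin{proof}
The level sets are the compact sets $\cZ_i^0(\cD_N)$. By \cite[Theorem 3.6]{BD}, the first term in \eqref{Lap} equals
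\[
-\inf_h\mE\big[\tfrac12\|h\|_{\ell^2_T}^2+\Phi(\cZ_i^\eps(W+h/\sqrt\eps))\big],
\]
where $h$ runs over all progressively measurable controls. Only those with $\mE\|h\|^2_{\ell^2_T}\le4R$ matter. Stopping such a control when its norm reaches $N$ raises the expectation by at most $8R^2/N^2$, so up to this error we may take $h\in\cA_N$. By {\bf (LD)$_1$} we may then replace $\cZ_i^\eps(W+h/\sqrt\eps)$ by $\cZ_i^0(h)$, with an error tending to zero uniformly. The resulting infimum is $\inf(\Phi+I_i)$ when $N^2\ge4R$. This proves \eqref{Lap}, which implies the LDP by \cite[Corollary 1.2.5]{DE}.
\end{proof}

\section{Main Results and Proofs}

Our hypotheses are the following.
\begin{enumerate}[{\bf (H1)}]
\item $A$ is a maximal monotone operator on $H$.
\item $b$ and $\sigma$ are continuous. For each $R>0$ there is a continuous nondecreasing $\rho_R$, with $\rho_R(r)\ge r$ and $\int_{0+}\dif r/\rho_R(r)=\infty$, such that for $|x|,|y|\le R$,
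\[
\la x-y,b(x)-b(y)\ra+\|\sigma(x)-\sigma(y)\|^2\le\rho_R(|x-y|^2).
\]
\item There are $a\in D(A)$ and a continuous nondecreasing $\gamma$, with $\gamma(r)\ge1+r$ and $\int^\infty\dif r/\gamma(r)=\infty$, such that for all $x\in H$,
\[
\la x-a,b(x)\ra+\|\sigma(x)\|^2\le\gamma(|x-a|^2).
\]
\end{enumerate}
Conditions like {\bf (H2)} were used for large deviations in $\mR^m$, with $A=0$, in \cite{WYZZ}.

\begin{theorem}\label{Main}
Assume {\bf (H1)}--{\bf (H3)}, and let $x\in D$. Equation \eqref{eq1} has a unique solution $X^\eps(\cdot,x)$ for each $\eps\in(0,1]$. For each $h\in\ell^2_T$, the equation
\[
\dot X^h\in b(X^h)+\sigma(X^h)\dot h-A(X^h),\qquad X^h(0)=x,
\]
has a unique integral solution $X^h(\cdot,x)$. The family $X^\eps(\cdot,x)$ satisfies the LDP in $C([0,T];D)$ with the good rate function
\[
I_x(u)=\inf\big\{\tfrac12\|h\|^2_{\ell^2_T}:X^h(\cdot,x)=u\big\}.
\]
The limit \eqref{Lap} is uniform for $x$ in bounded subsets of $D$.
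\end{theorem}

For flows, fix $\theta\in[0,1]$ and put $\psi_\theta(r)=r(1\vee\log\frac1r)^{\theta/2}$, with $\psi_\theta(0)=0$. This function is increasing, and it is subadditive because $\psi_\theta(r)/r$ is nonincreasing. The following condition implies {\bf (H2)} and {\bf (H3)}.
\begin{enumerate}[{\bf (H1)}]
\item[{\bf (H4)$_\theta$}] $b$ and $\sigma$ are continuous, and for some $C_0>0$ and all $x,y\in H$,
\[
\la x-y,b(x)-b(y)\ra\le C_0\psi_1(|x-y|)^2,\qquad\|\sigma(x)-\sigma(y)\|^2\le C_0\psi_\theta(|x-y|)^2.
\]
\end{enumerate}
For a compact $\Gamma\subset H$, let $\mathcal N(\Gamma,\delta)$ be the least number of closed balls of radius $\delta$ covering it, and set
\[
\kappa_\theta(\Gamma)=\limsup_{\delta\to0}\frac{\log\mathcal N(\Gamma,\delta)}{(\log(1/\delta))^{2-\theta}}.
\]

\begin{theorem}\label{Flow}
Let $\Gamma\subset H$ be compact and $\theta\in[0,1]$.
\begin{enumerate}[(i)]
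\item Let $\kappa_\theta(\Gamma)<\infty$. Assume {\bf (H1)}, {\bf (H4)$_\theta$} and $\Gamma\subset D$. There is $c_*=c_*(C_0,T)>0$ such that $X^\eps$ has a version in $C([0,T]\times\Gamma;D)$ whenever $\eps\kappa_\theta(\Gamma)\le c_*$. These versions satisfy the LDP in that space with the good rate function $I(u)=\inf\{\frac12\|h\|^2_{\ell^2_T}:X^h=u\}$.
\item Let $\kappa_\theta(\Gamma)=\infty$. There is $\sigma$ satisfying {\bf (H4)$_\theta$}, with $A=0$ and $b=0$, such that for no $\eps\in(0,1]$ does $X^\eps$ have a continuous version on $[0,T]\times\Gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Vary}
Let $(A,b,\sigma)$ and $(A_\eps,b_\eps,\sigma_\eps)$, $\eps\in(0,1]$, satisfy {\bf (H1)}--{\bf (H3)} with the same $D,a,\rho_R,\gamma$. Assume $\sup_\eps\mathrm{dist}(0,A_\eps(a))<\infty$, and that
\[
(1+\lambda A_{\eps_n})^{-1}y\to(1+\lambda A)^{-1}y,\qquad b_{\eps_n}(y_n)\to b(y),\qquad\sigma_{\eps_n}(y_n)\to\sigma(y)
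\]
whenever $\lambda>0$, $\eps_n\to0$ and $y_n\to y$. Then the solutions of \eqref{eq1} with data $(A_\eps,b_\eps,\sigma_\eps)$ satisfy the LDP with rate function $I_x$, for each $x\in D$. If {\bf (H4)$_\theta$} holds with a common $C_0$, then Theorem \ref{Flow}(i) holds for them too.
\end{theorem}

\begin{remark}
In $\mR^m$, every compact set has $\kappa_1\le m$, and $\kappa_\theta=0$ for $\theta<1$. The proofs verify {\bf (LD)$_1$} and {\bf (LD)$_2$} on each compact subset of $D$, hence also in $C([0,T]\times D;D)$ with the locally uniform topology. The case $\theta=0$ thus gives \cite[Theorem 3.1]{RXZ} without the interior and polynomial growth conditions, and Theorem \ref{Vary} with $\theta=1$ gives the large deviation theorem of \cite{RWZ}. In $l^2$, the cube $\prod_n[-2^{-n},2^{-n}]$ has $\kappa_0<\infty$, whereas $\prod_n[-\frac1n,\frac1n]$ has $\kappa_0=\infty$.
\end{remark}

We begin the proofs with a reduction, made in $\mR^m$ in \cite{GPS}. Take $(a,a^*)\in\Gr(A)$, with $a$ as in {\bf (H3)}. The pairs $(z-a,\Pi(z^*-a^*))$, $(z,z^*)\in\Gr(A)$, form a monotone operator on $H_0$. It is maximal by (F1), since $z+z^*=v+a+a^*$ is solvable for each $v\in H_0$. A process $X$ is a solution for $A$ with input $(x,f,g)$ exactly when $X-a$ is one for this operator with input $(x-a,\Pi(f-a^*),\Pi g)$. The hypotheses survive this change, with $\gamma$ multiplied by $1+|a^*|$. So we assume from now on that
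\begin{equation}\label{Norm}
a=0,\qquad0\in A(0),\qquad\mathrm{span}\,D(A)\text{ is dense in }H.
\end{equation}
Choose $(z_i,z_i^*)\in\Gr(A)$ with $\{z_i\}_{i\ge1}$ dense in $D$. Let $P_k$ be the orthogonal projection onto $\mathrm{span}(z_1,\dots,z_k)$. Then $P_k\to1$ strongly.

Let $B$ denote $A$ or one of its Yosida approximations $A_\lambda$. For a solution $X$ for $B$ with input $(x,f,g)$, define
\begin{align}
M(t)&=\int_0^tg\,\dif W,\qquad\Xi(t)=x+\int_0^tf\,\dif s+M(t),\qquad K=\Xi-X,\nonumber\\
2L(t)&=|x|^2-|X(t)|^2+2\int_0^t\la X,\dif\Xi\ra+\int_0^t\|g\|^2\dif s.\label{defL}
\end{align}
The process $L$ stands in for $\int\la X,\dif K\ra$, which has no direct meaning.

\begin{lemma}\label{Key}
There are constants $c_k\ge1$, independent of $B$ and of the input, such that the following hold almost surely.
\begin{enumerate}[(i)]
\item $L$ is nondecreasing, and $\Var_T(P_kK)\le c_k(1+L(T)+\|K\|_T+\|X\|_T)$.
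\item If $Y$ is a Lipschitz path and $\eta$ is bounded and measurable, with $\eta\in B(Y)$ a.e., then for all $t$,
\[
L(t)\ge\int_0^t\la Y,\dif K\ra+\int_0^t\la X-Y,\eta\ra\dif s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On expanding the square, Definition \ref{Def} says that
\[
\mu_{z,z^*}(t):=L(t)-\la z,K(t)\ra-\int_0^t\la X-z,z^*\ra\dif s
\]
is nondecreasing for $(z,z^*)\in\Gr(B)$. By separability, the null set can be chosen independently of $(z,z^*)$. The pair $(0,0)$ shows that $L$ is nondecreasing. Solving for $\la z,K\ra$ and using $L(0)=\mu_{z,z^*}(0)=0$, we get
\begin{equation}\label{BV}
\Var_T\la z,K\ra\le2L(T)+|z||K(T)|+2|z^*|\int_0^T|X-z|\dif s.
\end{equation}
By (F1), $B(z_i)$ contains an element of norm at most $|z_i^*|$. Taking $z=z_1,\dots,z_k$ proves (i).

For (ii), let $s<s'$. Use $\mu_{z,z^*}(s')\ge\mu_{z,z^*}(s)$ with $(z,z^*)=(Y(r),\eta(r))$, and average over $r\in[s,s']$. With bars denoting means over $[s,s']$,
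\[
L(s')-L(s)\ge\la\bar Y,K(s')-K(s)\ra+\int_s^{s'}\la\bar X-Y(r),\eta(r)\ra\dif r.
\]
Sum over a partition of $[0,t]$ and let the mesh tend to zero. The Riemann--Stieltjes sums converge because $Y$ has finite variation and $K$ is continuous.
\end{proof}

This lemma lets us solve the equation for a prescribed input.

\begin{proposition}\label{Input}
Each input has a unique solution for $A$. It is the limit in probability, in $C([0,T];H)$, of the solutions of $X_\lambda=\Xi-\int_0^\cdot A_\lambda(X_\lambda)\dif s$ as $\lambda\to0$. If $X,X'$ have inputs $(x,f,g),(x',f',g')$ and $Z=X-X'$, then
\begin{equation}\label{Comp}
|Z(t)|^2-2\int_0^t\la Z,f-f'\ra\dif s-2\int_0^t\la Z,(g-g')\dif W\ra-\int_0^t\|g-g'\|^2\dif s
\end{equation}
is a.s. nonincreasing. In particular, solutions whose inputs agree up to a stopping time agree up to that time.
\end{proposition}

\begin{proof}
Fix the input. By It\^o's formula, $X_\lambda$ is a solution for $A_\lambda$. In Steps 1--3, $X$ is any solution for any $B\in\{A\}\cup\{A_\lambda:\lambda>0\}$.

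\emph{Step 1: bounds for $X$.} By \eqref{defL}, $\zeta=|X|^2+2L$ satisfies
\[
\zeta(t)\le|x|^2+\int_0^t\|g\|^2\dif s+\int_0^t|f|(1+\zeta)\dif s+2\int_0^t\la X,g\,\dif W\ra.
\]
By Lemma \ref{Bi}(i), $\|X\|_T$ and $L(T)$ are bounded in probability, uniformly in $B$ and $X$. By Lemma \ref{Key}(i), so is $\Var_T(P_kK)$ for each $k$.

\emph{Step 2: smooth inputs.} Fix $k$, and put $(J_nu)(t)=n\int_{(t-1/n)^+}^tu\,\dif s$. Let $f_n=J_nf$ and $w_n=J_nJ_nP_kM$, and choose $x_n\in D(A)$ with $x_n\to x$. These processes are adapted, $f_n\in W^{1,1}$, $w_n\in C^2$ and $w_n(0)=0$. Almost surely, $f_n\to f$ in $L^1$ and $w_n\to P_kM$ uniformly. By (F2), there is an adapted Lipschitz solution $Y=Y^B_{k,n}$ of
\[
\dot Y+\eta=f_n+\dot w_n,\qquad\eta\in B(Y),\qquad Y(0)=x_n.
\]
It is a solution with input $(x_n,f_n+\dot w_n,0)$, and its associated processes are $K^Y=\int_0^\cdot\eta\,\dif s$ and $L^Y=\int_0^\cdot\la Y,\eta\ra\dif s$.

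Let $n_0$ be the least (random) integer such that $v:=w_n-w_{n_0}$ satisfies $\|v\|_T\le1/(4c_k)$ for all $n\ge n_0$. For such $n$, put $U=Y-v$ and $F=f_n+\dot w_{n_0}$. Then
\[
\tfrac12|U(t)|^2+L^Y(t)=\tfrac12|x_n|^2+\int_0^t\la U,F\ra\dif s+\int_0^t\la v,\dif P_kK^Y\ra.
\]
Lemma \ref{Key}(i) gives
\[
\tfrac12\|U\|_T^2+L^Y(T)\le|x_n|^2+2\|U\|_T\|F\|_{L^1}+\tfrac12\big(1+L^Y(T)+\|K^Y\|_T+\|Y\|_T\big).
\]
Here $\|K^Y\|_T\le|x_n|+\|F\|_{L^1}+\|U\|_T$, $\|Y\|_T\le1+\|U\|_T$ and $\|F\|_{L^1}\le\|f\|_{L^1}+\|\dot w_{n_0}\|_{L^1}$. Hence $\|U\|_T$, $L^Y(T)$ and $\Var_T(P_kK^Y)$ are bounded by a finite random variable that does not depend on $B$ or on $n\ge n_0$.

\emph{Step 3: comparison.} Put $Q=P_kM-w_n$, $S=Y+Q$ and $Z=X-S$. Then
\[
\dif(\Xi-S)=(f-f_n+\eta)\dif t+(1-P_k)g\,\dif W.
\]
We expand $|Z|^2=|X|^2-2\la\Xi,S\ra+|S|^2+2\la K,S\ra$. For the first term we use \eqref{defL}, and for the next two It\^o's formula. In the last, $\la K,S\ra=\la K,Y\ra+\la P_kK,Q\ra$. Each of these products has a continuous factor of finite variation, so it can be integrated by parts without a bracket term. Adding up,
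\begin{align*}
|Z(t)|^2={}&|x-x_n|^2+2\int_0^t\la Z,\dif(\Xi-S)\ra+\int_0^t\|(1-P_k)g\|^2\dif s\\
&-2L(t)+2\int_0^t\la Y,\dif K\ra+2\int_0^t\la Q,\dif P_kK\ra.
\end{align*}
Now $\la Z,\eta\ra=\la X-Y,\eta\ra-\la Q,P_k\eta\ra$. By Lemma \ref{Key}(ii),
\[
|Z(t)|^2\le\xi(t)+\int_0^t|f-f_n|\,|Z|^2\dif s+2\int_0^t\la Z,(1-P_k)g\,\dif W\ra,
\]
where
\begin{align*}
\xi(t)={}&|x-x_n|^2+\int_0^t\big(|f-f_n|+\|(1-P_k)g\|^2\big)\dif s\\
&+2\|Q\|_t\big(\Var_t(P_kK)+\Var_t(P_kK^Y)\big).
\end{align*}
As $n\to\infty$, $\|Q\|_T\to0$ a.s. By Steps 1 and 2, $\xi(T)$ then tends to $\int_0^T\|(1-P_k)g\|^2\dif s$ in probability, uniformly in $B$ and $X$. This integral tends to zero a.s. as $k\to\infty$. Lemma \ref{Bi}(ii) yields, for every $\beta>0$,
\begin{equation}\label{Appr}
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{B,X}P\big(\|X-Y^B_{k,n}\|_T>\beta\big)=0.
\end{equation}

\emph{Step 4: conclusion.} Since $Y^A_{k,n}$ depends only on the input, \eqref{Appr} gives uniqueness. By (F2), $Y^{A_\lambda}_{k,n}\to Y^A_{k,n}$ uniformly, a.s., as $\lambda\to0$. So \eqref{Appr} also shows that $X_\lambda$ is Cauchy in probability. Its limit $X$ is $D$-valued, because the $Y^A_{k,n}$ are. For $(z,z^*)\in\Gr(A)$, apply Definition \ref{Def} to $X_\lambda$ and the pair $(z+\lambda z^*,z^*)\in\Gr(A_\lambda)$, and let $\lambda\to0$. This shows that $X$ is a solution for $A$.

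The monotonicity of \eqref{Comp} holds for $X_\lambda,X'_\lambda$ by It\^o's formula, and passes to the limit. If the inputs agree up to $\tau$, it gives $Z=0$ on $[0,\tau]$.
\end{proof}

We now come to state-dependent coefficients. For $\eps\in[0,1]$ and $h\in\cA_N$, we look for a solution $X^{\eps,h}(\cdot,x)$ of the \emph{controlled equation}, that is, a solution $X$ with input
\begin{equation}\label{Ctrl}
\big(x,\ b(X)+\sigma(X)\dot h,\ \sqrt\eps\,\sigma(X)\big).
\end{equation}
Let $\delta\in[0,1]$. Call $X$ a \emph{$\delta$-solution up to $\tau$} if it is the solution with an input $(x,\bar b+\bar\sigma\dot h,\sqrt\eps\,\bar\sigma)$ such that $|\bar b-b(X)|+\|\bar\sigma-\sigma(X)\|\le\delta$ a.e. on $[0,\tau]$.

Below, $\Delta b$ and $\Delta\sigma$ are the differences of the coefficients at the two points being compared, and $m$ is a continuous local martingale starting at zero. By {\bf (H2)} and Young's inequality, for $|y|,|y'|\le R$ and $v\in l^2$,
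\begin{equation}\label{Mono}
2\la y-y',\Delta b+\Delta\sigma\,v\ra+\tfrac32\|\Delta\sigma\|^2\le2(1+|v|^2)\rho_R(|y-y'|^2).
\end{equation}

\begin{lemma}\label{Apriori}
Fix $N$ and $R_0$. Over all $\delta,\eps\in[0,1]$, $h\in\cA_N$, $|x|\le R_0$, all stopping times $\tau$ and all $\delta$-solutions up to $\tau$, the quantity
\[
\|X\|_\tau+\int_0^\tau\big(|b(X)|+\|\sigma(X)\|^2\big)\dif s
\]
is bounded in probability.
\end{lemma}

\begin{proof}
From \eqref{defL}, $L\ge0$ and Young's inequality, for $t\le\tau$,
\begin{equation}\label{Energy}
\begin{aligned}
|X(t)|^2\le{}&|x|^2+\int_0^t\big[2\la X,b(X)\ra+\tfrac32\|\sigma(X)\|^2\big]\dif s\\
&+C\int_0^t(1+|\dot h|^2)(1+|X|^2)\dif s+m(t).
\end{aligned}
\end{equation}
So {\bf (H3)} and Lemma \ref{Bi}(i) bound $\|X\|_\tau$ in probability.

By continuity, $b$ and $\sigma$ are bounded on a closed ball of some radius $r\le1$ about $0$. Let $R\ge1\vee R_0$ and $|y|\le R$. Apply {\bf (H2)} to $y$ and a point $y'$ of that ball with $\la y',b(y)\ra=-r|b(y)|$. Since $\|\Delta\sigma\|^2\ge\frac78\|\sigma(y)\|^2-7\|\sigma(y')\|^2$, we obtain
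\[
\la y,b(y)\ra+r|b(y)|+\tfrac78\|\sigma(y)\|^2\le C_R.
\]
Insert this in \eqref{Energy}, and stop at the time $\tau_R$ when $|X|$ first reaches $R$. Localizing $m$ and taking expectations gives
\[
\mE\int_0^{\tau\wedge\tau_R}\big(2r|b(X)|+\tfrac14\|\sigma(X)\|^2\big)\dif s\le C_{R,N}.
\]
With the bound on $\|X\|_\tau$, this proves the lemma.
\end{proof}

\begin{lemma}\label{Exist}
The controlled equation has a unique solution $X^{\eps,h}(\cdot,x)$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1]$. We first build a $\delta$-solution up to $T$ with adaptive steps, as in the deterministic argument of Martin \cite{Ma}. Put $\tau_0=0$. Given the construction up to $\tau_j$, set $\bar b=b(X(\tau_j))$ and $\bar\sigma=\sigma(X(\tau_j))$ on $(\tau_j,T]$, and solve by Proposition \ref{Input}. This leaves $X$ unchanged on $[0,\tau_j]$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which
\[
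|b(X(t))-b(X(\tau_j))|+\|\sigma(X(t))-\sigma(X(\tau_j))\|=\delta,
\]
or $T$ if there is none.

Put $\tau_\infty=\lim_j\tau_j$. By Lemma \ref{Apriori}, $\int_0^{\tau_\infty}(|\bar b|+\|\bar\sigma\|^2)\dif s<\infty$ a.s. So $\bar b$ and $\bar\sigma$, extended by zero after $\tau_\infty$, define an input. Its solution is continuous on $[0,T]$ and equals $X$ on each $[0,\tau_j]$. Hence $X(\tau_j)$ converges. As $b$ and $\sigma$ are continuous, $\tau_j=T$ for large $j$, almost surely.

Next let $X,X'$ be two $\delta$-solutions up to $T$, and $Z=X-X'$. Until one of them reaches norm $R$, \eqref{Comp} and \eqref{Mono} give
\[
|Z(t)|^2\le C_{R,N}\,\delta+2\int_0^t(1+|\dot h|^2)\rho_R(|Z|^2)\dif s+m(t).
\]
By Lemmas \ref{Bi}(ii) and \ref{Apriori}, the $\delta$-solutions are Cauchy in probability as $\delta\to0$, and there is at most one $0$-solution. Let $X$ be the limit. The maps $u\mapsto b(u)$ and $u\mapsto\sigma(u)$ are continuous for the uniform norm on continuous paths. So $\bar b\to b(X)$ and $\bar\sigma\to\sigma(X)$ uniformly, in probability. Passing to the limit in Definition \ref{Def}, we see that $X$ has the input \eqref{Ctrl}.
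\end{proof}

This proves the existence and uniqueness statements of Theorem \ref{Main}. When $\eps=0$ the definition is pathwise, so $X^{0,h}$ is the deterministic solution $X^h$ evaluated at the random $h$. Lemma \ref{Apriori} then gives
\begin{equation}\label{Det}
\sup_{|x|\le R_0,\ h\in\cD_N}\Big(\|X^h\|_T+\int_0^T\big(|b(X^h)|+\|\sigma(X^h)\|^2\big)\dif s\Big)<\infty.
\end{equation}
Solving \eqref{eq1} on the canonical space gives a nonanticipating Borel map $\cZ_x^\eps$. Definition \ref{Def} involves only the joint law of the process and the noise, so $\cZ_x^\eps$ produces the solution for any driving Brownian motion. By Girsanov's theorem and uniqueness,
\[
\cZ_x^\eps(W+h/\sqrt\eps)=X^{\eps,h}(\cdot,x),\qquad h\in\cA_N.
\]
We take $\cZ^0_x(h)=X^h(\cdot,x)$, and index the family by $x\in D$ with $|x|\le R_0$.

\begin{lemma}\label{LD1}
Condition {\bf (LD)$_1$} holds.
\end{lemma}

\begin{proof}
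Put $Z=X^{\eps,h}-X^{0,h}$, and stop when $|Z|$ reaches $1$. By \eqref{Det}, both processes then stay in a fixed ball, of radius $R$ say. We have $\eps\|\sigma(X^{\eps,h})\|^2\le\frac32\|\Delta\sigma\|^2+3\eps\|\sigma(X^{0,h})\|^2$. So \eqref{Comp}, \eqref{Mono} and \eqref{Det} give
\[
|Z(t)|^2\le C\eps+2\int_0^t(1+|\dot h|^2)\rho_R(|Z|^2)\dif s+m(t),
\]
with $C$ independent of $x$ and $h$. Now apply Lemma \ref{Bi}(ii).
\end{proof}

\begin{lemma}\label{LD2}
The map $(x,h)\mapsto X^h(\cdot,x)$ is continuous from $D\times\cD_N$ to $C([0,T];D)$. In particular, {\bf (LD)$_2$} holds.
\end{lemma}

\begin{proof}
Let $(x_n,h_n)\to(x,h)$, and write $u_n=X^{h_n}(\cdot,x_n)$ and $u=X^h(\cdot,x)$. It suffices to find a subsequence converging to $u$. By \eqref{Det}, the $u_n$ and $u$ stay in a ball of radius $R$, and $b(u_n)+\sigma(u_n)\dot h_n$ is bounded in $L^1$. The quantities $L(T)$ and $\|K\|_T$ associated with $u_n$ are therefore bounded. By Lemma \ref{Key}(i), $\sup_n\Var_T(P_ku_n)<\infty$ for every $k$. Helly's theorem and a diagonal argument give a subsequence along which $u_n(t)$ converges weakly in $H$ for every $t$.

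Each $\sigma(u(t))^*$ is a compact operator. So $q_n=\sigma(u)^*(u_n-u)$ converges pointwise in the norm of $l^2$, and by dominated convergence it converges to some $q$ in $L^2(0,T;l^2)$. The functions $t\mapsto\int_0^t\la q,\dot h_n-\dot h\ra\dif s$ are equicontinuous and tend to zero pointwise. Hence
\[
\alpha_n:=\sup_{t\le T}\Big|\int_0^t\la q_n,\dot h_n-\dot h\ra\dif s\Big|\longrightarrow0.
\]
By \eqref{Comp} and \eqref{Mono},
\begin{equation}\label{Skel}
|u_n(t)-u(t)|^2\le|x_n-x|^2+2\alpha_n+2\int_0^t(1+|\dot h_n|^2)\rho_R(|u_n-u|^2)\dif s.
\end{equation}
Lemma \ref{Bi}(ii) gives $\|u_n-u\|_T\to0$.
\end{proof}

Theorem \ref{Main} now follows from Lemmas \ref{Exist}--\ref{LD2} and Theorem \ref{Crit}. To pass to flows we use a two-point estimate and chaining. See \cite{Sc1} for this technique in $\mR^m$.

\begin{lemma}\label{Two}
Assume {\bf (H1)} and {\bf (H4)$_\theta$}. For $N\ge0$ there is $c=c(N,C_0,T)>0$ such that, whenever $u>1/c$, $|x-y|\le e^{-u}$, $\eps\in(0,1]$ and $h\in\cA_N$,
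\[
P\big(\|X^{\eps,h}(\cdot,x)-X^{\eps,h}(\cdot,y)\|_T>e^{-cu}\big)\le\exp(-c\,u^{2-\theta}/\eps).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the difference of the two solutions. By \eqref{Comp}, $|Z|^2$ is a continuous semimartingale. Put $\varrho=(|Z|^2+e^{-2u})^{1/2}$ and $U=-\log\varrho$. Then $U\le u$, and $U(0)\ge3u/4$ if $u\ge2$.

Stop when $U$ reaches $1$. Until then, since $\psi_\theta$ is increasing,
\[
\la Z,\Delta b\ra\le C_0\varrho^2U,\qquad\|\Delta\sigma\|^2\le C_0\varrho^2U^\theta.
\]
It\^o's formula and the convexity of $-\log$ give
\[
\dif U\ge-\phi\,U\dif t-\dif m,\qquad\phi=2C_0+\sqrt{C_0}\,|\dot h|,\qquad\dif\la m\ra\le\eps C_0u^\theta\dif t.
\]
Let $\Lambda(t)=\exp\int_0^t\phi\,\dif s$, which is at most $\Lambda_N=\exp(2C_0T+N\sqrt{C_0T})$. Then $\Lambda U\ge3u/4-\int_0^\cdot\Lambda\,\dif m$. By the exponential martingale inequality, the last integral stays below $u/4$ outside an event of probability at most
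\[
\exp\big(-u^{2-\theta}/(32\Lambda_N^2C_0T\eps)\big).
\]
Off that event $U\ge u/(2\Lambda_N)$, so the stopping never occurs if $u>2\Lambda_N$. Take $1/c=\max(2\Lambda_N,32\Lambda_N^2C_0T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Flow}(i)]
Write $\kappa=\kappa_\theta(\Gamma)$. Choose finite sets $\Gamma_1\subset\Gamma_2\subset\dots\subset\Gamma$, with $\Gamma_j$ maximal among the subsets whose points are more than $e^{-j}$ apart. Then $\#\Gamma_j\le\mathcal N(\Gamma,e^{-j}/2)$, so $\log\#\Gamma_j\le(\kappa+o(1))j^{2-\theta}$.

Fix $N$, let $c$ be as in Lemma \ref{Two}, and let $\eps\le1$ satisfy $\eps\kappa\le c/4$. For $h\in\cA_N$, let $\Omega_j$ be the event that
\[
\|X^{\eps,h}(\cdot,x)-X^{\eps,h}(\cdot,y)\|_T>e^{-c(j-2)}
\]
for some $x,y\in\Gamma_{j+1}$ with $|x-y|\le e^{2-j}$. There is $j_0$, independent of $\eps$ and $h$, such that for $j\ge j_0$,
\[
P(\Omega_j)\le(\#\Gamma_{j+1})^2\exp\big(-c(j-2)^{2-\theta}/\eps\big)\le e^{-cj/4}.
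\]
Any $x\in\Gamma_\infty:=\bigcup_i\Gamma_i$ is joined to a point $x_j\in\Gamma_j$ by a finite chain $x_i\in\Gamma_i$ with $|x_{i+1}-x_i|\le e^{-i}$, and then $|x-x_j|\le2e^{-j}$. If also $y\in\Gamma_\infty$ and $|x-y|\le e^{-j}$, then $|x_j-y_j|\le e^{2-j}$. Hence, outside the event $\bigcup_{i\ge j}\Omega_i$, of probability at most $Ce^{-cj/4}$,
\begin{equation}\label{Chain}
\sup_{x,y\in\Gamma_\infty,\ |x-y|\le e^{-j}}\|X^{\eps,h}(\cdot,x)-X^{\eps,h}(\cdot,y)\|_T\le Ce^{-cj}.
\end{equation}

Take first $N=0$ and $c_*=c(0,C_0,T)/4$. Then $X^\eps$ is a.s. uniformly continuous on $\Gamma_\infty$. Its continuous extension to $\Gamma$ is a version, by Lemma \ref{Two}, and is a Borel function $\cZ^\eps(W)$ of the noise. By Girsanov's theorem, $\cZ^\eps(W+h/\sqrt\eps)$ is the continuous extension of $X^{\eps,h}$.

By Lemma \ref{LD2}, $(x,h)\mapsto X^h(\cdot,x)$ is uniformly continuous on the compact set $\Gamma\times\cD_N$. This gives {\bf (LD)$_2$} in $C([0,T]\times\Gamma;D)$. For {\bf (LD)$_1$}, approximate each $x\in\Gamma$ by a point of $\Gamma_j$, using \eqref{Chain} and this uniform continuity, and apply Lemma \ref{LD1} at the finitely many points of $\Gamma_j$. Let $\eps\to0$ and then $j\to\infty$. Theorem \ref{Crit} completes the proof.
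\end{proof}

\begin{proof}[Proof of Theorem \ref{Flow}(ii)]
We give many points of $\Gamma$ their own independent noise, each pushing in its own direction.

A finite union of compact sets with finite $\kappa_\theta$ has finite $\kappa_\theta$. So there is $x_*\in\Gamma$ such that every closed ball about $x_*$ meets $\Gamma$ in a set with $\kappa_\theta=\infty$. Starting from $\delta_0=1/e$, choose inductively $\delta_j\le\delta_{j-1}/2$ and a finite set $E_j\subset\Gamma\setminus\{x_*\}$ within distance $\delta_{j-1}/2$ of $x_*$, such that $E_j\cup\{x_*\}$ is $\delta_j$-separated and
\begin{equation}\label{Many}
\log\#E_j\ge j(\log(1/\delta_j))^{2-\theta}.
\end{equation}
Put $E=\bigcup_jE_j$, and $\delta_x=\delta_j$ for $x\in E_j$. Distinct $x,y\in E$ satisfy $d:=|x-y|\ge\frac12\max(\delta_x,\delta_y)$.

The space $H$ is infinite dimensional, and an orthonormal basis tends to zero weakly, uniformly on $\Gamma$. So we can pick orthonormal vectors $e_x$, $x\in E$, with $\sup_{y\in\Gamma}|\la y,e_x\ra|\le\delta_x/8$. For distinct $x,y\in E$ we get $|\la x-y,e_x\ra|\le d/2$. Hence, for all real $t,t'$,
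\begin{equation}\label{Sep}
|x+te_x-y-t'e_y|^2\ge d^2+t^2+t'^2-d(|t|+|t'|)\ge\tfrac1{12}(d+|t|+|t'|)^2.
\end{equation}

Write $p\in H$ as $p=x+te_x+v$ with $v\perp e_x$, and set $\varphi_x(p)=(\delta_x+t-16|v|)^+$. This function is $17$-Lipschitz. Suppose that $\varphi_x(p)$ and $\varphi_y(p)$ are both positive, with $x\ne y$ and $p=y+t'e_y+v'$. Then $|v|+|v'|<\frac14(d+|t|+|t'|)$, which contradicts \eqref{Sep}. So at most one $\varphi_x$ is nonzero at any point. Fix an injection $k:E\to\mathbb N$, and define
\[
\sigma(p)w=\sum_{x\in E}\psi_\theta(\varphi_x(p))\,w_{k(x)}\,e_x,\qquad w\in l^2.
\]
By subadditivity, $\|\sigma(p)-\sigma(p')\|^2\le2\cdot17^2\,\psi_\theta(|p-p'|)^2$. Thus {\bf (H4)$_\theta$} holds.

For $x\in E$, the solution is $X^\eps(t,x)=x+(S(t)-\delta_x)e_x$, where $S\ge0$ solves
\[
\dif S=\sqrt\eps\,\psi_\theta(S)\dif W^{k(x)},\qquad S(0)=\delta_x.
\]
Let $s=1-\theta/2$ and $V=s^{-1}(\log(1/S))^s$. While $0<S\le1/e$, we have $V\ge1$, and It\^o's formula gives $\dif V\le V\dif t-\sqrt\eps\,\dif W^{k(x)}$. Therefore
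\[
e^{-t}V(t)\le V(0)-\sqrt\eps\int_0^te^{-r}\dif W^{k(x)}(r).
\]
So $S$ cannot reach $0$ before $1/e$, and it reaches $1/e$ by time $T$ on the event $\{\sqrt\eps\int_0^Te^{-r}\dif W^{k(x)}\ge V(0)\}$. These events are independent for different $x$. Each has probability at least $\exp(-C_{\eps,T}(\log(1/\delta_x))^{2-\theta})$.

By \eqref{Many} and the Borel--Cantelli lemma, almost surely, for all large $j$ there are $x\in E_j$ and $t\le T$ with $\la X^\eps(t,x)-x,e_x\ra\ge1/(2e)$. As the $e_x$ are orthonormal, the set $\{X^\eps(t,x)-x:t\le T,\ x\in E\}$ is not relatively compact. This rules out a continuous version on $[0,T]\times\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Vary}]
Translating $a$ to $0$ and projecting onto $H_0$ preserves the assumptions. For each $\eps$ we then reach \eqref{Norm} by subtracting an element of $A_\eps(0)$, bounded in $\eps$, from both $A_\eps$ and $b_\eps$. By the convergence assumption, $b_\eps$ and $\sigma_\eps$ are bounded on a fixed ball about $0$, uniformly for small $\eps$. Hence Lemmas \ref{Apriori}, \ref{LD1} and \ref{Two} and the bound \eqref{Det} hold uniformly for small $\eps$, with $X^h$ replaced by the solution $X^h_\eps$ of the deterministic equation for $(A_\eps,b_\eps,\sigma_\eps)$.

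To obtain {\bf (LD)$_1$}, it remains to show that $\sup_{h\in\cD_N}\|X^h_\eps(\cdot,x)-X^h(\cdot,x)\|_T\to0$. By compactness and Lemma \ref{LD2}, it is enough to prove that $u_n=X^{h_n}_{\eps_n}(\cdot,x)$ tends to $u=X^h(\cdot,x)$ when $\eps_n\to0$ and $h_n\to h$ in $\cD_N$.

Put $z_{i,n}=(1+A_{\eps_n})^{-1}(z_i+z_i^*)$. Then $z_{i,n}\to z_i$, and $A_{\eps_n}(z_{i,n})$ contains $z_i+z_i^*-z_{i,n}$, which is bounded in $n$. By \eqref{BV}, $\Var_T\la z_{i,n},u_n\ra$ is bounded in $n$. As in Lemma \ref{LD2}, a subsequence of $u_n(t)$ converges weakly for every $t$.

Let $v_n$ be the solution for $A_{\eps_n}$ with input $(x,b(u)+\sigma(u)\dot h,0)$. By (F3), $v_n\to u$ uniformly. Hence $b_{\eps_n}(v_n)\to b(u)$ and $\sigma_{\eps_n}(v_n)\to\sigma(u)$ uniformly. Apply \eqref{Comp} and \eqref{Mono} to $u_n$ and $v_n$, with $q_n=\sigma(u)^*(u_n-v_n)$. This gives \eqref{Skel} for $u_n-v_n$, up to an additive term that tends to zero. So $\|u_n-v_n\|_T\to0$, and $u_n\to u$.

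Theorem \ref{Crit} gives the LDP for each $x$. The proof of Theorem \ref{Flow}(i) applies without change and gives the LDP for the flow.
\end{proof}

\end{document}
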